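\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Uniqueness of the Lebesgue decomposition]{An elementary proof of the
Sz\H{u}cs--Tak\'acs theorem on the uniqueness of the Lebesgue decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sz\H{u}cs and Tak\'acs showed that the Lebesgue decomposition of representable
positive functionals over a complex $^*$-algebra fails to be unique exactly
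when the algebra has an infinite dimensional topologically irreducible
representation. We give a short proof of this theorem in full generality, based
on the GNS construction, Schur's lemma and the Krein--Milman theorem.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

A finite measure splits, relative to a second one, into an absolutely
continuous part and a singular part, and it does so in only one way.
Integration turns finite measures into positive functionals on a commutative
$^*$-algebra, which suggests looking for the same splitting without
commutativity. It has been obtained, among other settings, for
\begin{itemize}
\item positive operators: T. Ando \cite{Ando};
\item non-negative forms: B. Simon \cite{Si}; A. Gheondea and A. \c{S}. Kavruk
\cite{GK}; S. Hassi, Z. Sebesty\'en and H. de Snoo \cite{HSdS};
\item completely positive maps: Gheondea and Kavruk \cite{GK}; recently
R. Okayasu \cite{Ok};
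\item positive functionals: S. P. Gudder \cite{G}; H. Kosaki \cite{Ko};
Zs. Sz\H{u}cs \cite{SzLeb}; Zs. Tarcsay \cite{TaLeb}.
\end{itemize}
In each of these settings uniqueness can fail. For positive functionals,
Sz\H{u}cs and B. Tak\'acs \cite{ST} identified the only obstruction: an infinite
dimensional topologically irreducible representation of the underlying
$^*$-algebra (Theorem \ref{main} below).

Their proof, the only earlier one known to us, reduces the problem to
$C^*$-algebras. There, non-uniqueness is derived from Kadison's transitivity
theorem. For uniqueness, absolute continuity is transferred to the enveloping
von Neumann algebra and between that algebra and its corners, and two
substantial theorems are then applied. One is M. Hamana's \cite{Ham}: if all
irreducible representations are finite dimensional, then the enveloping von
Neumann algebra is finite. The other is Kosaki's \cite{Ko}: on a finite von
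Neumann algebra, every normal positive functional is absolutely continuous with
respect to every faithful one.

The proof given here neither uses nor reproves these results, and it does not
involve the theory of von Neumann algebras. Its new part is the uniqueness
direction. Two different decompositions lead to a double sequence of vectors
whose iterated limits disagree. From it we extract, for one fixed vector
$\eta\neq0$ and every $n$, elements $a_1,\dots,a_n,b_1,\dots,b_n$ of the algebra
such that $a_ib_j\eta$ is as close to $\delta_{ij}\eta$ as we like. Minimizing
the total error over the state space carries these relations, for all $n$ at
once, into a single irreducible representation. They force its dimension to be
infinite.

\section{PRELIMINARIES}

\subsection{Representations and vector functionals}
Throughout, $A$ is a complex $^*$-algebra. No unit or topology is assumed. A
\emph{representation} is a $^*$-homomorphism $\pi:A\to\mathscr{B}(\cH)$, where
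$\cH$ is a Hilbert space, and we write $a\xi$ for $\pi(a)\xi$ when $\pi$ is
understood. A vector $\xi$ is \emph{cyclic} if $A\xi$ is dense in $\cH$. We call
$\pi$ \emph{topologically irreducible} if $\pi\ne0$ and its only closed
invariant subspaces are $\{0\}$ and $\cH$.

All representations below are \emph{non-degenerate}: $A\xi=\{0\}$ implies
$\xi=0$. This is automatic for cyclic and for topologically irreducible
representations, and it passes to direct sums. An \emph{intertwiner} is a
bounded operator $J$ between representation spaces with $J(a\xi)=aJ\xi$ for all
$a$ and $\xi$. Adjoints of intertwiners are intertwiners, and so are the
orthogonal projections onto closed invariant subspaces. If $P$ projects onto
$\overline{A\xi}$, then $A(\xi-P\xi)=\{0\}$; hence $\xi\in\overline{A\xi}$.

Besides the Krein--Milman theorem, we use two textbook facts (\cite{Dix}, 2.3
and 2.5).
\begin{itemize}
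\item \emph{Schur's lemma}: an intertwiner from a topologically irreducible
representation to itself is a scalar.
\item The states of a unital $C^*$-algebra form a weak$^*$ compact convex set,
and the GNS representation of an extreme point of this set is topologically
irreducible.
\end{itemize}

For a vector $\xi$ in a representation space, put
\[
\omega_\xi(a):=\ip{a\xi}{\xi},\qquad\text{so that}\qquad
\omega_\xi(a^*a)=\|a\xi\|^2 .
\]
Functionals of this form are the \emph{representable positive functionals}.
Restricting to $\overline{A\xi}$, we can always take $\xi$ cyclic. A countable
sum $\sum_k\omega_{\xi_k}$ with $\sum_k\|\xi_k\|^2<\infty$ is represented by the
vector $(\xi_k)_k$ in the direct sum. We write $f\le g$ if
$f(a^*a)\le g(a^*a)$ for all $a\in A$. Clearly
\begin{equation}\label{contr}
\omega_{J\xi}\le\omega_\xi\quad\text{for every contractive intertwiner }J.
\end{equation}
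The converse is also standard (cf. \cite{Dix}, 2.5.1).

\begin{lemma}\label{dom}
Let $\xi\in\cH$ and $\eta\in\cK$ be vectors in representation spaces with
$\omega_\eta\le\omega_\xi$. Then $\eta=J\xi$ for a contractive intertwiner
$J:\cH\to\cK$, and $\omega_\xi-\omega_\eta$ is representable. If the
representation on $\cH$ is topologically irreducible, then $\omega_\eta$ is a
non-negative multiple of $\omega_\xi$.
\end{lemma}

\begin{proof}
Extend the contraction $a\xi\mapsto a\eta$ by continuity to $\overline{A\xi}$
and by zero to the orthogonal complement. This gives an intertwiner $J$ with
$A(J\xi-\eta)=\{0\}$, so $J\xi=\eta$. Since
$\omega_\eta(a)=\ip{a\xi}{J^*J\xi}$, the vector $(\one-J^*J)^{1/2}\xi$
represents $\omega_\xi-\omega_\eta$. In the irreducible case $J^*J$ is a scalar.
\end{proof}

\subsection{The decomposition and its uniqueness}
Our definitions are those of \cite{ST}.

\begin{definition}\label{defs}
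Let $f$ and $g$ be representable positive functionals on $A$.
\begin{itemize}
\item $f$ is \emph{absolutely continuous} with respect to $g$, written
$f\ll g$, if it is the pointwise limit of an increasing sequence of
representable positive functionals $f_k$ satisfying $f_k\le\alpha_kg$ for some
numbers $\alpha_k>0$.
\item $f$ and $g$ are \emph{singular}, written $f\perp g$, if zero is the only
representable positive functional $q$ with $q\le f$ and $q\le g$.
\end{itemize}
\end{definition}

The decomposition in question exists over every $^*$-algebra (\cite{SzLeb},
Corollary 3.2; see also \cite{TaLeb} and \cite{TT}, Section 3). Precisely, among
the representable positive functionals $h$ with $h\le f$ and $h\ll g$ there is a
greatest one, $f_r$, and the functional $f_s:=f-f_r$ is representable and
satisfies $f_s\perp g$.

\begin{definition}
The Lebesgue decomposition over $A$ is \emph{unique} if, for all representable
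positive functionals $f,g,f_r',f_s'$ on $A$,
\[
\bigl(f=f_r'+f_s',\quad f_r'\ll g,\quad f_s'\perp g\bigr)
\ \Longrightarrow\ \bigl(f_r'=f_r,\quad f_s'=f_s\bigr).
\]
\end{definition}

Kosaki \cite{Ko} found the first algebra without this property, a properly
infinite von Neumann algebra. Tarcsay and T. Titkos (\cite{TT}, Section 6) added
the algebras of compact and of bounded operators on an infinite dimensional
Hilbert space. In the other direction, Sz\H{u}cs (\cite{SzAbs}, Section 5)
established uniqueness for commutative $^*$-algebras and for $L^1$-algebras of
compact groups. The general answer is the following.

\begin{theorem}[Sz\H{u}cs--Tak\'acs \cite{ST}, Theorem 1.9]\label{main}
For every $^*$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[(i)] The Lebesgue decomposition over $A$ is unique.
\item[(ii)] All topologically irreducible representations of $A$ are finite
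dimensional.
\end{itemize}
\end{theorem}

The proof occupies Section \ref{proofsec}. Section \ref{remsec}, on which the
proof does not depend, contains an example and an answer to a question from
\cite{ST}.

\section{PROOF OF THE THEOREM}\label{proofsec}

There are two parts. In the first, an infinite dimensional topologically
irreducible representation yields two explicit decompositions of one
functional. In the second, two different decompositions yield such a
representation.

\subsection{$^*$-algebras with an infinite dimensional irreducible representation}
\label{infsec}
The functionals $f,g,p$ below are those of \cite{ST}, Theorem 2.4, apart from
the weights in $g$. We use Schur's lemma in place of Kadison's theorem, and
Lagrange's identity to display the second decomposition.

\begin{proof}[Proof of Theorem \ref{main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Suppose that the space $\cH$ of a topologically irreducible representation
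contains an orthonormal sequence $(\xi_k)_{k\ge1}$. Put
$\xi:=\sum_k2^{-k}\xi_k$ and define the representable positive functionals
\begin{equation}\label{four}
f:=\sum_k2^{-k}\omega_{\xi_k},\quad
g:=\sum_k4^{-k}\omega_{\xi_k},\quad
t:=\sum_{k<l}2^{-k-l}\omega_{\xi_k-\xi_l},\quad
p:=\omega_\xi .
\end{equation}
Since $\omega_{\xi_k-\xi_l}\le2\omega_{\xi_k}+2\omega_{\xi_l}$, every term of
$f$ and of $t$ is dominated by a multiple of $g$. The partial sums therefore
show that $f\ll g$ and $t\ll g$. Using $\sum_k2^{-k}=1$, we get
\[
t(a)=\frac12\sum_{k,l}2^{-k-l}\ip{a\xi_k-a\xi_l}{\xi_k-\xi_l}=f(a)-p(a).
\]
As $p\ne0$, the two decompositions $f=f+0=t+p$ contradict (i) once we know that
$p\perp g$.

Assume that $q\ne0$ is representable with $q\le p$ and $q\le g$. By Lemma
\ref{dom}, $q=\omega_{\lambda\xi}$ for some $\lambda>0$. The vector
$(2^{-k}\xi_k)_k\in\bigoplus_{k\ge1}\cH$ represents $g$, so the same lemma gives
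a contractive intertwiner $J:\bigoplus_{k\ge1}\cH\to\cH$ sending it to
$\lambda\xi$. By Schur's lemma, $J$ acts on the $k$th summand as a scalar
$\lambda_k$. Thus $\sum_k\lambda_k2^{-k}\xi_k=\lambda\xi$, that is,
$\lambda_k=\lambda$ for every $k$. But then the vector
$(\xi_1,\dots,\xi_1,0,0,\dots)$ with $n$ non-zero entries has norm $\sqrt n$,
while its image has norm $n\lambda$. This is impossible for large $n$.
\end{proof}

\subsection{$^*$-algebras whose irreducible representations are finite dimensional}
We first turn absolute continuity and singularity into approximation statements.
Both arguments are known. The first is adapted from the proof of Theorem 2.1 in
\cite{TT}, and the second uses the projection by which Tarcsay constructs the
parallel sum (\cite{TaPar}, Theorems 5.1 and 5.2).

\begin{lemma}\label{approx}
Let $p=\omega_\eta$, where $\eta\in\cK$, and let $f,g$ be representable positive
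functionals.
\begin{enumerate}
\item[(1)] If $p\le f\ll g$, then there are vectors $\eta_k\in\cK$ and numbers
$\alpha_k>0$ such that $\eta_k\to\eta$ and $\omega_{\eta_k}\le\alpha_kg$.
\item[(2)] If $p\perp g$, then there are elements $c_m\in A$ such that
$c_m\eta\to\eta$ and $g(c_m^*c_m)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=\omega_\xi$ with $\xi$ cyclic, and take $f_k,\alpha_k$ as in
Definition \ref{defs}. Lemma \ref{dom} gives contractive intertwiners $J$ and
$J_k$ with $\eta=J\xi$ and $f_k=\omega_{J_k\xi}$. The vectors
$\xi_k:=J_k^*J_k\xi$ satisfy $\|\xi_k\|\le\|\xi\|$ and
\[
\ip{a\xi}{\xi_k}=f_k(a)\to f(a)=\ip{a\xi}{\xi}\qquad(a\in A).
\]
Hence $\xi_k\to\xi$ weakly, and then in norm because $\|\xi_k\|\le\|\xi\|$. So
$\eta_k:=J\xi_k\to\eta$, and $\omega_{\eta_k}\le f_k\le\alpha_kg$ by
\eqref{contr}.

(2) Write $g=\omega_\zeta$ with $\zeta\in\cL$. Let $V$ be the closure of
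$\{(a\eta,a\zeta):a\in A\}$ in $\cK\oplus\cL$, and let $Q$ be the projection
onto $V^\perp$. Since $(\eta,\zeta)\in V$, we have
$w:=Q(\eta,0)=-Q(0,\zeta)$. By \eqref{contr}, $\omega_w\le p$ and
$\omega_w\le g$. Thus $\omega_w=0$, so $w=0$. This says that $(\eta,0)\in V$,
which is the assertion.
\end{proof}

When both parts of the lemma apply, the iterated limits of $c_m\eta_k$ are $0$
and $\eta$. We exploit this by the alternating selection familiar from
Grothendieck's double limit criterion \cite{Gr}. Let us say that a vector $\eta$
has \emph{property $(*)$} if, for every $n\ge1$ and $\varepsilon>0$, there are
$a_1,\dots,a_n,b_1,\dots,b_n\in A$ with
\begin{equation}\tag{$*$}
\|a_ib_j\eta-\delta_{ij}\eta\|<\varepsilon\qquad(1\le i,j\le n).
\end{equation}

\begin{lemma}\label{select}
Let $p,f,g$ be representable positive functionals with $p\le f\ll g$ and
$p\perp g$. If $p=\omega_\eta$ with $\eta$ cyclic, then $\eta$ has property
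$(*)$.
\end{lemma}

\begin{proof}
Take $(\eta_k)$ and $(c_m)$ from Lemma \ref{approx}. For each fixed $k$,
\[
\|c_m\eta_k\|^2\le\alpha_kg(c_m^*c_m)\to0\qquad(m\to\infty).
\]
Put $v_0:=0$ and choose $a_1,v_1,\dots,a_n,v_n$ in this order. At step $r$,
first take for $a_r$ a term so far out in $(c_m)$ that
\[
\|a_r\eta-\eta\|<\varepsilon/2\qquad\text{and}\qquad
\|a_rv_j\|<\varepsilon/2\quad(0\le j<r).
\]
Then, using $\eta_k\to\eta$, take for $v_r$ a term so far out in $(\eta_k)$ that
\[
\|a_iv_r-\eta\|<\varepsilon/2\qquad(1\le i\le r).
\]
Now $a_iv_j$ is within $\varepsilon/2$ of $0$ for $j<i$, and within
$\varepsilon/2$ of $\eta$ for $j\ge i$. Consequently
\[
\|a_i(v_j-v_{j-1})-\delta_{ij}\eta\|<\varepsilon\qquad(1\le i,j\le n).
\]
These finitely many strict inequalities persist when each $v_j-v_{j-1}$ is
replaced by a sufficiently close vector $b_j\eta$ of the dense subspace $A\eta$.
\end{proof}

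It remains to pass to an irreducible representation. The extreme point argument
that does this is H. Bauer's minimum principle \cite{Ba}; we include the few
lines needed in our case.

\begin{lemma}\label{pure}
If a representation $\sigma:A\to\mathscr{B}(\cK)$ has a non-zero vector $\eta$
with property $(*)$, then $A$ has an infinite dimensional topologically
irreducible representation.
\end{lemma}

\begin{proof}
We may assume that $\|\eta\|=1$. Let $B$ be the norm closure of
$\sigma(A)+\mathbb{C}\one$, a unital $C^*$-algebra, and write $|y|^2=y^*y$. For
each $n\ge1$, use $(*)$ to choose $a_{n,i},b_{n,i}\in A$ $(1\le i\le n)$ such
that
\[
x_n:=\sum_{i,j=1}^n\bigl|\sigma(a_{n,i}b_{n,j})-\delta_{ij}\one\bigr|^2
\qquad\text{satisfies}\qquad\ip{x_n\eta}{\eta}<2^{-n}.
\]
On the state space $S$ of $B$ consider the function
\[
\Phi(\varphi):=\sum_{n=1}^\infty\varphi(x_n)\in[0,+\infty].
\]
It is the supremum of its weak$^*$ continuous partial sums, so it is lower
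semicontinuous and attains a minimum $\mu$ on $S$. The vector state of $\eta$
shows that $\mu<1$. Since $\Phi$ is affine, the non-empty compact set
$\{\varphi\in S:\Phi(\varphi)\le\mu\}$ is a face of $S$. By the Krein--Milman
theorem it has an extreme point $\varphi$, which is then extreme in $S$.

Let $\rho:B\to\mathscr{B}(\cH)$ be the GNS representation of $\varphi$, with
cyclic unit vector $\zeta$, and put $\pi:=\rho\circ\sigma$. A closed
$\pi$-invariant subspace is $\rho$-invariant, hence equals $\{0\}$ or $\cH$.
Fix $n$ and consider the $n\times n$ matrix with entries
$m_{ij}:=\ip{\pi(b_{n,j})\zeta}{\pi(a_{n,i}^*)\zeta}$. We have
\[
\sum_{i,j=1}^n|m_{ij}-\delta_{ij}|^2
\le\sum_{i,j=1}^n\|\pi(a_{n,i}b_{n,j})\zeta-\delta_{ij}\zeta\|^2
=\varphi(x_n)\le\mu<1 .
\]
The matrix is therefore invertible, so the vectors
$\pi(b_{n,1})\zeta,\dots,\pi(b_{n,n})\zeta$ are linearly independent. As $n$ was
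arbitrary, $\pi\ne0$ and $\cH$ is infinite dimensional.
\end{proof}

The final step uses the reduction to $p\le f\ll g$, $p\perp g$ that goes back to
\cite{SzAbs}, Lemma 5.2.

\begin{proof}[Proof of Theorem \ref{main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Let $f=f_r'+f_s'$ with $f_r'\ll g$ and $f_s'\perp g$. The maximality of $f_r$
gives $f_r'\le f_r$, so by Lemma \ref{dom} the functional
\[
p:=f_r-f_r'=f_s'-f_s
\]
is representable, say $p=\omega_\eta$ with $\eta$ cyclic. We have
$p\le f_r\ll g$, and $p\perp g$ because $p\le f_s'$. By Lemma \ref{select},
$\eta$ has property $(*)$. Assumption (ii) and Lemma \ref{pure} force $\eta=0$.
Hence $f_r'=f_r$ and $f_s'=f_s$.
\end{proof}

\section{REMARKS AND EXAMPLES}\label{remsec}

Condition (ii) puts no common bound on the dimensions. This is why Lemma
\ref{pure} needs one vector, and then one pure state, that serves for all $n$.

\begin{example}
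Let $A$ be the $c_0$-direct sum of the matrix algebras $M_n(\mathbb{C})$,
$n\ge1$. In the representation on $\mathbb{C}^n$, the matrix units $a_i=E_{1i}$,
$b_j=E_{j1}$ and the first basis vector $\eta$ satisfy
$a_ib_j\eta=\delta_{ij}\eta$ for $i,j\le n$. So each size $n$ can be realized
separately, with no error at all. Nevertheless, every topologically irreducible
representation of $A$ is finite dimensional.
\end{example}

In Subsection \ref{infsec}, irreducibility served only to prove $p\perp g$. The
same two decompositions therefore also settle Question 2.20 (2) of \cite{ST},
which asks whether uniqueness for normal functionals forces a von Neumann
algebra to be finite. The prototype of such a statement is Kosaki's example
(\cite{Ko}, Section 10), and the converse is Corollary 2.15 of \cite{ST}.

\begin{proposition}
If a von Neumann algebra $M\subseteq\mathscr{B}(\cH)$ is not finite, then there
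are normal positive functionals $f,g$ on $M$ such that the Lebesgue
decomposition of $f$ with respect to $g$ is not unique.
\end{proposition}

\begin{proof}
Take $v\in M$ with $v^*v=\one$ and $e:=\one-vv^*\ne0$, and a unit vector
$\xi_0\in e\cH$. The elements $w_k:=v^ke$ $(k\ge1)$ satisfy
$w_k^*w_l=\delta_{kl}e$, so the vectors $\xi_k:=w_k\xi_0$ are orthonormal. Put
$w:=\sum_k2^{-k}w_k\in M$ and $\xi:=w\xi_0$, and define $f,g,t,p$ by
\eqref{four}. These functionals are normal, and as before $f\ll g$, $t\ll g$,
$f=t+p$ and $p\ne0$.

The elements $c_n:=\frac1n\sum_{k=1}^n2^kww_k^*$ of $M$ satisfy $c_n\xi=\xi$ and
$g(c_n^*c_n)=\|\xi\|^2/n$. If $\omega_\eta\le p$ and $\omega_\eta\le g$, then
$\|\eta-c_n\eta\|\le\|\xi-c_n\xi\|=0$ and $\|c_n\eta\|^2\le\|\xi\|^2/n$ for every
$n$, so $\eta=0$. Thus $p\perp g$, and $f=f+0=t+p$ are two different
decompositions.
\end{proof}

\begin{thebibliography}{99}

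\bibitem{Ando} T. Ando, Lebesgue-type decomposition of positive operators,
\emph{Acta Sci. Math. (Szeged)} \textbf{38} (1976), 253--260.

\bibitem{Ba} H. Bauer, Minimalstellen von Funktionen und Extremalpunkte,
\emph{Arch. Math.} \textbf{9} (1958), 389--393.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{GK} A. Gheondea, A. \c{S}. Kavruk, Absolute continuity for operator
valued completely positive maps on $C^*$-algebras, \emph{J. Math. Phys.}
\textbf{50} (2009), 022102.

\bibitem{Gr} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux, \emph{Amer. J. Math.} \textbf{74} (1952), 168--186.

\bibitem{G} S. P. Gudder, A Radon--Nikod\'ym theorem for $^*$-algebras,
\emph{Pacific J. Math.} \textbf{80} (1979), 141--149.

\bibitem{Ham} M. Hamana, On linear topological properties of some
$C^*$-algebras, \emph{Tohoku Math. J. (2)} \textbf{29} (1977), 157--163.

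\bibitem{HSdS} S. Hassi, Z. Sebesty\'en, H. de Snoo, Lebesgue type
decompositions for nonnegative forms, \emph{J. Funct. Anal.} \textbf{257}
(2009), 3858--3894.

\bibitem{Ko} H. Kosaki, Lebesgue decomposition of states on a von Neumann
algebra, \emph{Amer. J. Math.} \textbf{107} (1985), 697--735.

\bibitem{Ok} R. Okayasu, Geometric mean and Lebesgue-type decomposition of
completely positive maps, preprint, 2026, arXiv:2605.06019.

\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with
applications to monotone convergence theorems, \emph{J. Funct. Anal.}
\textbf{28} (1978), 377--385.

\bibitem{SzLeb} Zs. Sz\H{u}cs, The Lebesgue decomposition of representable forms
over algebras, \emph{J. Operator Theory} \textbf{70} (2013), 3--31.

\bibitem{SzAbs} Zs. Sz\H{u}cs, Absolute continuity of positive linear
functionals, \emph{Banach J. Math. Anal.} \textbf{9} (2015), 201--247.

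\bibitem{ST} Zs. Sz\H{u}cs, B. Tak\'acs, Finite dimensional irreducible
representations and the uniqueness of the Lebesgue decomposition of positive
functionals, \emph{J. Operator Theory} \textbf{91} (2024), 55--95;
arXiv:2105.12199. (Statement numbers refer to the accepted manuscript.)

\bibitem{TaPar} Zs. Tarcsay, On the parallel sum of positive operators, forms,
and functionals, \emph{Acta Math. Hungar.} \textbf{147} (2015), 408--426;
arXiv:1501.01922.

\bibitem{TaLeb} Zs. Tarcsay, Lebesgue decomposition for representable
functionals on $^*$-algebras, \emph{Glasgow Math. J.} \textbf{58} (2016),
491--501; arXiv:1406.6156.

\bibitem{TT} Zs. Tarcsay, T. Titkos, On the order structure of representable
functionals, \emph{Glasgow Math. J.} \textbf{60} (2018), 289--305;
arXiv:1608.03733.

\end{thebibliography}

\end{document}
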